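\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\lw}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
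\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Multiplicity spaces in arbitrary corank]{Multiplicity spaces for symplectic and spin groups in arbitrary corank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20G05, 14M15, 05E10}
\keywords{branching algebra, symplectic group, spin group, Borel--Weil theorem}

\begin{abstract}
Yacobi proved that the branching algebra of $Sp_{2n-2}\subset Sp_{2n}$ is isomorphic to a branching algebra of general linear groups, and that a product of copies of $SL_2$ acts canonically and irreducibly on its components. We determine what becomes of these theorems in arbitrary corank. For $Sp_{2m}\subset Sp_{2n}$ the isomorphism becomes a surjection. We find its kernel, the exact range in which it is bijective, and a resolution extending it. For symplectic and spin groups of any corank we then prove a Borel--Weil theorem, which realizes every multiplicity space, compatibly with products, on a tower of projective bundles over an isotropic Grassmannian. It follows that an irreducible action of Yacobi's kind exists for $Spin_{N-2}\subset Spin_N$, and that none exists once the dimensions of the two defining representations differ by three or more.
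\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our aim is to describe the multiplicity spaces of the pairs $Sp_M\subset Sp_N$ and $Spin_M\subset Spin_N$, together with their products, for arbitrary $d=N-M$ and arbitrary highest weights. These spaces $W^{\lambda/\mu}$ are the graded components of a commutative algebra $\B$, the branching algebra of the pair.

The model is Yacobi's analysis \cite{Ya} of the symplectic pair with $d=2$. His first theorem identifies $\B$, by passing to a corner submatrix, with a branching algebra $\B'$ of general linear groups. For his second theorem he covers $\B$ by finitely many subalgebras $\B_\sigma$, one for each way of ordering the entries of $\lambda$ and $\mu$. He constructs an action of a product of copies of $SL_2$ which is multiplicative on each $\B_\sigma$ and irreducible on each $W^{\lambda/\mu}$.

Our first theorem treats the submatrix map for every pair $Sp_{2m}\subset Sp_{2n}$. The map $\B'\to\B$ is onto, and its kernel is generated by explicit linear combinations of minors. It is bijective on a nonzero component exactly when $\ell(\lambda)+\ell(\mu)\le 2m+1$, a condition which always holds if $n=m+1$. In general it is the last map of a resolution of $W^{\lambda/\mu}$ by skew Schur modules.

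Our second theorem is the central one, and it applies to symplectic and spin groups alike. We attach to each ordering $\sigma$ a smooth projective variety $Z_\sigma$, whose points are zigzags of subspaces of $\C^d$. The algebra $\B_\sigma$ turns out to be the ring of sections of a family of line bundles on $Z_\sigma$, none of which has higher cohomology. When $d=2$ the variety $Z_\sigma$ is a product of projective lines, and this accounts for the copies of $SL_2$.

Our third theorem settles how far the irreducible action extends. A group which acts multiplicatively on every $\B_\sigma$ and irreducibly on every multiplicity space exists for $d=2$, and for no larger $d$. In particular the multiplicities for $Spin_{N-2}\subset Spin_N$ are resolved canonically by a product of copies of $SL_2$. For larger $d$ a product of copies of $SL_d$ and one symplectic or spin group still acts on $\B_\sigma$, and each multiplicity space is irreducible under the twisted differential operators on $Z_\sigma$.

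Several earlier works are close to ours. Kim and Yacobi \cite{KY} gave a standard monomial basis of $\B$ in the symplectic case with $d=2$. Kim \cite{Ki12} allowed any corank, and described the branching algebras by distributive lattices of general linear type in a stable range, which for symplectic groups is $\ell(\lambda)\le m$. Nazarov \cite{Na} embedded each individual multiplicity space of a tensor representation in a skew Schur module, and determinantal formulas for the characters are known (see \cite{AFHS}). For orthogonal groups with $d=2$, the individual multiplicity spaces were factored through twisted Yangians by Molev \cite{Mo} and combinatorially by Kim \cite{Ki13}. What we add in that case is an action determined by the multiplication in $\B$. Lauret and Rossi Bertone \cite{LR} factored the spaces with $d=3$ and interlacing weights. Finally, the general linear counterpart of our second theorem belongs to Magyar's Borel--Weil theory of configuration varieties \cite{Ma}.

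\section{Preliminaries}

In Section \ref{ssB} we set up the branching algebra, and in Section \ref{ssO} we extend Yacobi's order types to arbitrary corank.

\subsection{Branching algebras}\label{ssB}
Let $\V=\V_0\oplus E$ be an orthogonal direct sum of complex vector spaces, with a nondegenerate form satisfying $(v,w)=\epsilon(w,v)$. Put
$$N=\dim\V,\qquad M=\dim\V_0\ge2,\qquad d=\dim E\ge 2.$$
(The case $d=1$ is multiplicity free.) Let $G,H,K$ be the symplectic groups of $\V,\V_0,E$ if $\epsilon=-1$, and their spin groups if $\epsilon=1$. Set $n=\lfloor N/2\rfloor$, $m=\lfloor M/2\rfloor$ and $k=n-m$, so that $0<k<d$.

Choose mutually orthogonal hyperbolic pairs $e_{\pm1},\dots,e_{\pm n}$, with $(e_i,e_{-i})=1$, the first $m$ of them in $\V_0$. They determine maximal tori $T_G,T_H$, and Borel subgroups $B_G=T_GU_G$ and $B_H=T_HU_H$ which fix the flags spanned by $e_1,e_2,\dots$. Write
$$A=\langle e_1,\dots,e_m\rangle,\qquad a_i=e_1\wedge\dots\wedge e_i,\qquad E'=\langle e_{\pm1},\dots,e_{\pm m}\rangle^\perp .$$
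If $M$ is even then $E'=E$. If $M$ is odd then $E'=E\oplus\C e_0$, with $e_0\in\V_0$ not isotropic. In both cases the orthogonal projection $\pi:\V\to E$ is injective on isotropic subspaces of $E'$.

Let $\Lambda_n$ be the set of sequences $\lambda_1\ge\dots\ge\lambda_n\ge0$ of integers. For spin groups we also admit such sequences with all entries in $\frac12+\Z$. We realize the irreducible $G$-module $W^\lambda$ of highest weight $\lambda$ in the domain $\cR_G=\cO(\overline U_G\backslash G)$. Let $W^{\lambda/\mu}\cong\Hom_H(W_H^\mu,W^\lambda)$ be the space of $U_H$-invariant vectors of weight $\mu$ in $W^\lambda$. The \textbf{branching algebra} is the graded $K$-algebra
$$\B=\bigoplus_{\lambda\in\Lambda_n,\ \mu\in\Lambda_m}W^{\lambda/\mu}\subset\cR_G^{U_H}.$$
For even spin groups this omits the weights with negative last entry. Nothing is lost, since conjugation by reflections of $\V_0$ and of $E$ carries any multiplicity space to one that we have kept.

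We use the classical branching rules \cite[\S8.1]{GW}.
\begin{itemize}
\item For $Sp_{2a-2}\subset Sp_{2a}$, the multiplicity of $\nu$ in $\lambda$ is the number of partitions $\gamma$ for which $\lambda/\gamma$ and $\gamma/\nu$ are horizontal strips.
\item For $Spin_{a-1}\subset Spin_a$, the multiplicity is at most one. It equals one exactly when all entries of $\lambda$ and $\nu$ are congruent modulo $\Z$ and $\lambda_1\ge\nu_1\ge\lambda_2\ge\nu_2\ge\cdots$, where the last term of this chain is replaced by its absolute value.
\end{itemize}
By iteration, $W^{\lambda/\mu}\neq0$ implies that the entries of $\lambda$ and $\mu$ are congruent modulo $\Z$ and
\begin{equation}\label{supp}
\lambda_i\ge\mu_i\ge\lambda_{i+d}\qquad(1\le i\le m),
\end{equation}
where $\lambda_j=0$ for $j>n$. For a partition $\lambda$, the length is $\ell(\lambda)$ and the transpose is $\lambda'$.

\subsection{Order types}\label{ssO}
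Put $r=n+m$.

\begin{definition}
An \textbf{order type} $\sigma$ is a lattice path $(j_t,i_t)_{0\le t\le r}$ from $(0,0)$ to $(n,m)$, with steps $(1,0)$ and $(0,1)$, whose \textbf{heights} $h_t=j_t-i_t$ satisfy $0\le h_t\le d$.
\end{definition}

Let $\varpi_{j,i}=(1^j)/(1^i)$. Given $\sigma$, put $p_t=\varpi_{j_t,i_t}$ for $1\le t\le r$, except that $p_r=\frac12\varpi_{n,m}$ for spin groups. The $p_t$ are linearly independent. Define
$$\Lambda(\sigma)=\Big\{\sum_t c_tp_t: c_t\in\Z_{\ge0}\Big\},\qquad \B_\sigma=\bigoplus_{p\in\Lambda(\sigma)}W^p .$$
Concretely, label the $j$th step $(1,0)$ by $\lambda_j$ and the $i$th step $(0,1)$ by $\mu_i$, and call the labels $z_1,\dots,z_r$ in order. Then $\lambda/\mu\in\Lambda(\sigma)$ exactly when the labels are congruent modulo $\Z$ and weakly decrease. In that case $c_t=z_t-z_{t+1}$ for $t<r$, while $c_r$ is $z_r$ for symplectic groups and $2z_r$ for spin groups. For symplectic groups with $d=2$ these are the order types and subalgebras of \cite{Ya}.

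Every nonzero $W^{\lambda/\mu}$ lies in some $\B_\sigma$. Indeed, after subtracting $p_r$ if necessary, the entries are integers. Then $\lambda/\mu$ is the sum of its columns $\varpi_{\lambda'_c,\mu'_c}$. By \eqref{supp} the points $(\lambda'_c,\mu'_c)$ form a chain in the strip $0\le j-i\le d$, and any such chain lies on an order type. This also shows that the expansion $p=\sum c_tp_t$, with zero terms omitted, does not depend on $\sigma$.

\section{Main Results}

\subsection{Comparison with general linear groups}
In this subsection $G$ is symplectic, so $d=2k$. Order the basis of $\V$ as $e_1,\dots,e_n,e_{-n},\dots,e_{-1}$. Its first $m+d$ vectors span $A\oplus E$. Let $\psi:G\to M_{n,m+d}$ take a matrix to its upper left corner, and put
$$\B'=\cO(\overline U_n\backslash M_{n,m+d}/U_m)=\bigoplus_{\lambda\in\Lambda_n,\ \mu\in\Lambda_m}V^{\lambda/\mu},$$
where $U_m$ and $\overline U_n$ are the upper and lower unitriangular groups. The component $V^{\lambda/\mu}$ is a multiplicity space for $GL_m\subset GL_{m+d}$, namely the skew Schur module $\bS_{\lambda/\mu}E$. An element $\xi\in\lw^j(A\oplus E)$ with $j\le n$ defines a linear combination $\delta(\xi)$ of minors on the first $j$ rows. Let $\omega=\sum_{s>m}e_s\wedge e_{-s}\in\lw^2E$.

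We need the modification rule for $Sp_{2m}$, as stated in \cite[\S3.4]{SSW}. If $\ell(\nu)\le m$, put $\tau(\nu)=\nu$ and $\iota(\nu)=0$. Otherwise consider the border strip of length $2(\ell(\nu)-m-1)$ that starts at the first box of the last row of $\nu$. If it exists, is nonempty, occupies $c$ columns, and leaves a partition $\bar\nu$ when removed, put $\tau(\nu)=\tau(\bar\nu)$ and $\iota(\nu)=\iota(\bar\nu)+c$. In all other cases $\iota(\nu)=\infty$.

\begin{theorem}\label{thmA}
Let $H=Sp_{2m}\subset G=Sp_{2n}$.
\begin{enumerate}
\item The map $\psi^*:\B'\to\B$ is a surjection of graded $K$-algebras. Its kernel is generated by the elements
$$\delta(a_i\wedge\omega^{m+1-i}\wedge\xi),\qquad 0\le i\le m,\quad \xi\in\lw^uE,\quad 2m+2-i+u\le n .$$
\item If $V^{\lambda/\mu}\ne0$, then $\psi^*:V^{\lambda/\mu}\to W^{\lambda/\mu}$ is bijective if and only if $\ell(\lambda)+\ell(\mu)\le2m+1$.
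\item For all $\lambda$ and $\mu$ there is an exact sequence of $K$-modules
$$\cdots\to C_2\to C_1\to V^{\lambda/\mu}\xrightarrow{\ \psi^*}W^{\lambda/\mu}\to0,\qquad C_u=\bigoplus_{\substack{\nu\subset\lambda\\ \tau(\nu)=\mu,\ \iota(\nu)=u}}\bS_{\lambda/\nu}E .$$
\end{enumerate}
\end{theorem}

For $n=m+1$ the list in (1) is empty, and we recover \cite[Theorem 3.1]{Ya}. Surjectivity alone could also be extracted from the symplectic tableau basis of \cite{Be}, and is in line with the embedding of \cite{Na}. The point here is the precise description of the failure of injectivity.

\subsection{A Borel--Weil theorem for multiplicity spaces}
Now $G$ is a symplectic or spin group. Let $Y$ be the variety of $k$-dimensional isotropic subspaces $S\subset E'$. If this has two components, we keep the one containing $\langle e_{-m-1},\dots,e_{-n}\rangle$.

\begin{definition}
The \textbf{zigzag variety} $Z_\sigma$ consists of the tuples $(E_0,\dots,E_r;S)$ such that $S\in Y$, each $E_t\subset E$ is a subspace of dimension $h_t$, any two consecutive subspaces are nested, and $E_r=\pi(S)$.
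\end{definition}

Choosing $S,E_{r-1},E_{r-2},\dots$ in turn exhibits $Z_\sigma$ as a tower of projective bundles over $Y$. So it is smooth, projective and irreducible, and its Picard group is torsion free. Put $\cL_t=(\det E_t)^{-1}$, except that for spin groups $\cL_r$ is the pullback of the spinor bundle on $Y$, the equivariant square root of $(\det S)^{-1}$. Each $\cL_t$ is globally generated. For $p=\sum c_tp_t$ let $\cL^p=\bigotimes_t\cL_t^{c_t}$.

\begin{theorem}\label{thmB}
For every order type $\sigma$ there is an isomorphism of graded $K$-algebras
$$\B_\sigma\cong\bigoplus_{p\in\Lambda(\sigma)}H^0(Z_\sigma,\cL^p).$$
Moreover, for every $p\in\Lambda(\sigma)$:
\begin{enumerate}
\item $H^u(Z_\sigma,\cL^p)=0$ for $u>0$;
\item $W^p$ is irreducible under the algebra of global differential operators on $\cL^p$.
\end{enumerate}
\end{theorem}

In particular the multiplicity $\dim W^p$ is an Euler characteristic, and hence a polynomial in $p$ on each $\Lambda(\sigma)$. The next statement extends \cite[Proposition 3.6]{Ya} to all our pairs.

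\begin{proposition}\label{propC}
If $p,p'\in\Lambda(\sigma)$, the product $W^p\otimes W^{p'}\to W^{p+p'}$ is surjective.
\end{proposition}

\subsection{Symmetries and a resolution of multiplicities}
A \textbf{block} of $\sigma$ is a maximal interval $I\subset\{1,\dots,r\}$ on which $0<h_t<d$. The last block contains $r$. Outside the blocks $E_t$ is $0$ or $E$, and imposes no condition on its neighbors. Thus $Z_\sigma=\prod_IZ_I$, with one factor for each block. If there are $b$ blocks, the group
$$L_\sigma=SL(E)^{b-1}\times K$$
acts factor by factor on $Z_\sigma$ and on the $\cL_t$. A \textbf{rescaling} is a map which acts by a scalar on each graded component.

\begin{proposition}\label{propD}
Let $\sigma$ be an order type.
\begin{enumerate}
\item The group $L_\sigma$ acts on $\B_\sigma$ by graded algebra automorphisms, the diagonal copy of $K$ acts in the natural way, and
$$W^p\cong\bigotimes_I H^0\Big(Z_I,\bigotimes_{t\in I}\cL_t^{c_t}\Big).$$
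\item If $G$ is symplectic, every graded algebra automorphism of $\B_\sigma$ is the product of an element of $L_\sigma$ and a rescaling.
\end{enumerate}
\end{proposition}

For example, suppose $\lambda_1\ge\mu_1\ge\lambda_2\ge\dots\ge\mu_m\ge\lambda_{m+1}$. Then $Z_\sigma$ is the product of $\PP(E)^m$ and the isotropic flag variety of $E'$. So $W^{\lambda/\mu}$ is the tensor product of $\bigotimes_{i\le m}\Sym^{\lambda_i-\mu_i}E$ with the irreducible module of highest weight $(\lambda_{m+1},\dots,\lambda_n)$ for the group of $E'$. The case $d=3$ is the situation of \cite{LR}.

Let $\Gamma$ be the group of all linear automorphisms of $\B$ which preserve every $W^p$ and are multiplicative on every $\B_\sigma$. Any group action with the two properties of \cite[Theorem 3.5]{Ya} factors through $\Gamma$.

\begin{theorem}\label{thmE}
The group $\Gamma$ acts irreducibly on every nonzero multiplicity space if and only if $d=2$.

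Suppose $d=2$. Put $n'=n-1$ if $G=Spin_{2n}$, and $n'=n$ otherwise. Then the commutator subgroup $L$ of $\Gamma$ is isomorphic to $SL_2^{\,n'}$, and $\Gamma$ is generated by $L$ and rescalings. For $p=\sum c_tp_t\in\Lambda(\sigma)$ there is an isomorphism of $L$-modules
$$W^p\cong\bigotimes_{s=1}^{n'}\Sym^{c_{2s-1}}(\C^2).$$
\end{theorem}

\begin{corollary}\label{corF}
Let $H=Spin_{N-2}\subset G=Spin_N$. The elements of $L$ that commute with $K$ form a maximal torus of $L$. Its weight spaces give a canonical decomposition of every $W^{\lambda/\mu}$ into $K$-stable lines.
\end{corollary}

\begin{remark}
Iterating Corollary \ref{corF} produces a weight basis of every irreducible representation of $Spin_N$. As in \cite{Ya}, the action of the Chevalley generators on this basis is not computed here. Also, Proposition \ref{propD}(2) does not carry over verbatim to spin groups: in the example above with $M$ odd, the larger group $Spin(E')$ acts on the last factor.
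\end{remark}

\section{Proof of Theorem \ref{thmA}}

\subsection{A result of Sam, Snowden and Weyman}
Let $R=\C^n$, and write $\sS(D)=\Sym(R\otimes D)$ for a vector space $D$. Thus $\sS(\V)=\cO(M_{n,2n})$ and $\sS(A\oplus E)=\cO(M_{n,m+d})$, and the left $\overline U_n$-invariants are spanned by the highest weight vectors for $GL(R)$. If $D$ is symplectic, the invariant element of $\lw^2D$ embeds $\lw^2R$ in $\sS(D)$. This makes $\sS(D)$ a module over $\sA=\Sym(\lw^2R)$.

\begin{proposition}[{\cite[Theorem 3.6 and (3.2)]{SSW}}]\label{ssw}
As a module for $GL(R)\times H$,
$$\sT_u:=\Tor^{\sA}_u(\sS(\V_0),\C)=\bigoplus_{\iota(\nu)=u}\bS_\nu R\otimes W_H^{\tau(\nu)} .$$
Since $\dim R=n$, the same result for $\V$ says that $\Tor_u^{\sA}(\sS(\V),\C)=0$ for $u>0$, and that
$$\mathsf C:=\sS(\V)\otimes_{\sA}\C=\bigoplus_{\lambda\in\Lambda_n}\bS_\lambda R\otimes W^\lambda .$$
\end{proposition}

\subsection{The resolution}
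The first $n$ rows of a symplectic matrix span an isotropic subspace, so the restriction map $\sS(\V)\to\cO(G)$ factors through $\mathsf C$. It sends the $GL(R)$-highest weight space of weight $\lambda$ in $\mathsf C$ to $W^\lambda\subset\cR_G$. This map of irreducible $G$-modules is bijective, because the leading principal minors do not vanish on $G$.

Take a minimal $GL(R)\times H$-equivariant free resolution $\sA\otimes\sT_\bullet$ of $\sS(\V_0)$, and tensor it over $\C$ with $\sS(E)$. We obtain a resolution of the $\sA$-module $\sS(\V)=\sS(\V_0)\otimes\sS(E)$, provided that $x\in\lw^2R$ acts by $x\otimes1+1\otimes x$. The substitution $x\otimes1\mapsto x\otimes1+1\otimes x$ is an automorphism of the $\sS(E)$-algebra $\sA\otimes\sS(E)$. Hence the $u$th term is still free over $\sA$, on the space $\sT_u\otimes\sS(E)$. Applying $-\otimes_{\sA}\C$ and Proposition \ref{ssw} gives an exact sequence of $GL(R)\times H\times K$-modules
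\begin{equation}\label{res}
\cdots\to\sT_1\otimes\sS(E)\to\sT_0\otimes\sS(E)\to\mathsf C\to0 .
\end{equation}

Now take highest weight vectors of weight $\lambda$ for $GL(R)$ and of weight $\mu$ for $H$. By the Cauchy and Littlewood--Richardson rules,
$$\Hom_{GL(R)}(\bS_\lambda R,\bS_\nu R\otimes\sS(E))\cong\bS_{\lambda/\nu}E,$$
so the $u$th term becomes $C_u$.

The last map of \eqref{res} is induced by an equivariant inclusion $\sT_0\subset\sS(\V_0)=\bigoplus_\nu\bS_\nu R\otimes\bS_\nu\V_0$. The $T_H$-weight space of weight $\mu$ in $\bS_\mu\V_0$ is the highest weight line of $\bS_\mu A$. Therefore $\sT_0^{U_H}=\sS(A)^{U_m}$. So the highest weight vectors of $\sT_0\otimes\sS(E)$ span $\B'\subset\sS(A\oplus E)$, and on them the last map is $\psi^*$. This proves (3), and shows that $\psi^*:\B'\to\B$ is a surjection of graded $K$-algebras.

\subsection{The kernel}
Let $J\subset\B'$ be the ideal generated by the elements in (1), and put $\omega_0=\sum_{s\le m}e_s\wedge e_{-s}$. The combination of minors attached to a multiple of $\omega_0+\omega$ in $\lw\V$ vanishes on $G$. Modulo such multiples,
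$$a_i\wedge\omega^{m+1-i}\equiv\pm\, a_i\wedge\omega_0^{m+1-i}=0,$$
since only $m-i$ terms of $\omega_0$ survive multiplication by $a_i$. Hence $J\subset\ker\psi^*$.

For the reverse inclusion we adapt the straightening of symplectic tableaux \cite{Be} to the skew tableaux of Koike and Terada \cite{KT}. Use the letters $1<\bar1<\dots<k<\bar k$, where $s$ and $\bar s$ stand for $e_{m+s}$ and $e_{-m-s}$. For a filling $T$ of $\lambda/\mu$ put
$$\delta_T=\prod_c\delta(a_{\mu'_c}\wedge\xi_c),$$
where $\xi_c$ is the wedge product of the entries in column $c$. By standard monomial theory for general linear groups, the $\delta_T$ with $T$ semistandard form a weight basis of $V^{\lambda/\mu}$ (see \cite[\S3]{Ki12}).

Call a semistandard $T$ \emph{admissible} if, for every $s$, the letters $s$ and $\bar s$ occur only in the first $m+s$ rows. By the symplectic branching rule, the number of admissible tableaux is $\dim W^{\lambda/\mu}$. Since $\psi^*$ is onto, it suffices to show that their monomials span $V^{\lambda/\mu}$ modulo $J$.

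Let $b_s$ count the letters $s$ and $\bar s$ in a filling, and order the vectors $(b_k,\dots,b_1)$ lexicographically. Suppose $T$ is semistandard and not admissible, and put $i=\ell(\mu)$ and $a=m+1-i$. The rows below row $m$ begin in the first column. So for some $s$ the first column contains $u\ge s+a$ letters that are at most $\bar s$. Let $D$ be the $2s$-dimensional space spanned by the letters up to $\bar s$. Write $\xi_1=\xi'\wedge\xi''$ and $\omega=\omega'+\omega''$, where $\xi'\in\lw^uD$ and $\omega'\in\lw^2D$, while $\xi''$ and $\omega''$ involve only later letters.

Multiplication by $(\omega')^{u-s}$ maps $\lw^{2s-u}D$ onto $\lw^uD$. Hence $\xi'=(\omega')^a\wedge\zeta$ for some $\zeta\in\lw^{u-2a}D$. Modulo $J$ we may replace $\xi_1$ by
$$\big((\omega')^a-\omega^a\big)\wedge\zeta\wedge\xi''.$$
Each monomial of this element contains all letters of $\xi''$ and at least one more letter greater than $\bar s$. So $\delta_T$ is congruent to a combination of monomials of fillings with larger vector $(b_k,\dots,b_1)$. Expanding these in the semistandard basis preserves the weight, and hence this vector. Descending induction completes the proof of (1).

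To prove (2), suppose first that $\ell(\lambda)+\ell(\mu)\le2m+1$. Each generator of $J$ has degree $\varpi_{j,i}$ with $j+i\ge2m+2$, so $J$ has no component of degree $\lambda/\mu$. Conversely, let $j=\ell(\lambda)$ and $i=\ell(\mu)$ satisfy $j+i\ge2m+2$, and let $V^{\lambda/\mu}\ne0$. Then $2(m+1-i)\le j-i\le d$, so $\omega^{m+1-i}$ has a nonzero multiple in $\lw^{j-i}E$. This gives a nonzero element of $J$ of degree $\varpi_{j,i}$. Multiplying it by one nonzero minor for each remaining column gives a nonzero element of $J\cap V^{\lambda/\mu}$, as $\B'$ is a domain. This completes the proof of Theorem \ref{thmA}.

\section{Proof of Theorem \ref{thmB}}

We show that $Z_\sigma$ is the quotient by $B_H$ of an open subset of the flag variety of $G$, and then that sections extend across the complement of this subset.

\subsection{The quotient map}
Let $X$ be the variety of isotropic flags $F_1\subset\dots\subset F_n$ in the $G$-orbit of the flag spanned by $e_{-1},\dots,e_{-n}$. By the Borel--Weil theorem $W^\lambda=H^0(X,\cM_\lambda)$ for an equivariant line bundle $\cM_\lambda$, and the product in $\cR_G$ is the product of sections. Here $\cM_{(1^j)}=(\det F_j)^{-1}$. Pairing with $\xi\in\lw^j\V$ defines a section $[\xi]$ of this bundle.

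Put $x_i=(e_i,\cdot)$ and $q_i=(x_1,\dots,x_i,\pi):\V\to\C^i\oplus E$. Let $X_\sigma\subset X$ be the open set on which, for every vertex $(j,i)=(j_t,i_t)$ of $\sigma$, the map $q_i$ is injective on $F_j$ and $q_i(F_j)$ projects onto $\C^i$. For such a flag set
$$E_t=q_i(F_j)\cap E=\pi(F_j\cap\ker x_1\cap\dots\cap\ker x_i).$$
This space has dimension $h_t$, and consecutive ones are nested. The common kernel of $x_1,\dots,x_m$ on $F_n$ is $F_n\cap(A\oplus E')$. It projects isomorphically onto a $k$-dimensional isotropic subspace $S\subset E'$, with $\pi(S)=E_r$.

If $G$ is an even spin group, the families containing $F_n$ and $S$ are given by the parities of the dimensions of
$$F_n\cap\langle e_1,\dots,e_n\rangle\qquad\text{and}\qquad S\cap\langle e_{m+1},\dots,e_n\rangle .$$
These two spaces are isomorphic. So an isotropic flag satisfying our open conditions belongs to $X$ exactly when $S\in Y$.

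We have thus defined a $K$-equivariant, $B_H$-invariant morphism $\phi:X_\sigma\to Z_\sigma$. Let $B$ be the image of $B_H$ in $GL(\V)$.

\begin{lemma}\label{bundle}
The morphism $\phi$ is a Zariski locally trivial principal $B$-bundle over $Z_\sigma$.
\end{lemma}

\begin{proof}
Let $B_i$ be the group of invertible lower triangular matrices acting on $\C^i$. Through $q_m$, the group $B$ acts on $\C^m\oplus E$ by a surjection $B\to B_m$. Call its kernel $Q$. Fix $z=(E_0,\dots,E_r;S)$. We construct the fiber over $z$ in two steps.

\emph{Step 1.} A \emph{$t$-lift} is a flag $D_1\subset\dots\subset D_{j_t}$ in $\C^{i_t}\oplus E$, with $\dim D_j=j$, having the following property. For each $u\le t$ the projection to $\C^{i_u}\oplus E$ is injective on $D_{j_u}$, and the image of $D_{j_u}$ projects onto $\C^{i_u}$ and meets $E$ in $E_u$. We claim that $t$-lifts exist and that $B_{i_t}$ permutes them simply transitively. This is clear for $t=0$. Assume it for $t$, and let $(j,i)=(j_t,i_t)$.

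If the next vertex is $(j+1,i)$, then $D_j\cap E_{t+1}=E_t$ is a hyperplane in $E_{t+1}$. So $D_{j+1}=D_j+E_{t+1}$ is the unique extension of a $t$-lift to a $(t+1)$-lift.

If the next vertex is $(j,i+1)$, a $(t+1)$-lift is the graph, over a $t$-lift, of a linear form $x_{i+1}$ on $D_j$. The new condition says that $x_{i+1}$ completes the coordinates $x_1,\dots,x_i$ to a basis of the $(i+1)$-dimensional space $(D_j/E_{t+1})^*$. Such a form exists. It is unique up to multiplying by a nonzero scalar and adding a combination of $x_1,\dots,x_i$. These operations make up the kernel of $B_{i+1}\to B_i$, which proves the claim.

\emph{Step 2.} The map $q_m$ takes each flag in $\phi^{-1}(z)$ to an $r$-lift. Fix an $r$-lift $D_\bullet$. We claim that the flags in $\phi^{-1}(z)$ above it form one free orbit of $Q$. Such a flag is determined by $F_n$.

Identify $\V/A$ with $\langle e_{-1},\dots,e_{-m}\rangle\oplus E'=\C^m\oplus E'$. The image $D'$ of $F_n$ in this space must map isomorphically to $D_n$ and meet $E'$ in $S$. If $M$ is even, this forces $D'=D_n$, and $Q$ acts trivially on $\V/A$. If $M$ is odd, $S$ is the graph of a linear map $E_r\to\C e_0$, and $D'$ is the graph of an extension of this map to $D_n$. Two extensions differ by a linear form in $x_1,\dots,x_m$, and $Q$ acts on $\V/A$ by adding an arbitrary such form to the $e_0$-coordinate. In both cases the possible $D'$ form one free orbit of $Q/Q'$, where $Q'$ is the subgroup acting trivially on $\V/A$.

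Given $D'$, we have $F_n=\{v+y(v):v\in D'\}$ for a linear map $y:D'\to A$. The form identifies $A$ with $(D'/S)^*$. So $y$ amounts to a bilinear form $\beta(v,w)=(y(v),w)$ on $D'$ which vanishes for $w\in S$. The space $F_n$ is isotropic if and only if
$$\beta(v,w)+\epsilon\beta(w,v)=-(v,w).$$
Write $D'=S\oplus S'$. Since $S$ is isotropic, we get a solution by taking $\beta=-(\cdot,\cdot)$ on $S\times S'$ and $\beta=-\frac12(\cdot,\cdot)$ on $S'\times S'$. The solutions of the homogeneous equation are the $(-\epsilon)$-symmetric forms on $D'/S\cong\V/A^\perp$. Through $y\mapsto 1+y$ these are exactly the elements of $Q'$. The resulting flags lie in $X$ because $S\in Y$. This proves the claim.

Thus every fiber of $\phi$ is one free $B$-orbit. The only choices in the construction were of linear forms and of a complement. As the spaces involved form vector bundles, these choices can be made regularly on a neighborhood $O$ of any point of $Z_\sigma$. This gives a section over $O$, and hence a bijective morphism $B\times O\to\phi^{-1}(O)$ of smooth irreducible complex varieties. It is an isomorphism by Zariski's main theorem.
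\end{proof}

\subsection{Sections}
Let $p=\lambda/\mu\in\Lambda(\sigma)$. Let $\cN^p$ be the sheaf on $Z_\sigma$ whose sections over $O$ are the $B_H$-eigenvectors of weight $\mu$ in $H^0(\phi^{-1}(O),\cM_\lambda)$. The kernel of $B_H\to B$ acts on $\cM_\lambda$ through $\mu$, since the entries of $\lambda$ and $\mu$ are congruent. By Lemma \ref{bundle}, therefore, $\cN^p$ is a $K$-equivariant line bundle, and multiplication identifies $\cN^p\otimes\cN^{p'}$ with $\cN^{p+p'}$.

Let $(j,i)=(j_t,i_t)$. The exact sequence $0\to E_t\to F_j\to\C^i\to0$ on $X_\sigma$ gives an isomorphism $\phi^*(\det E_t)^{-1}\cong\cM_{(1^j)}$. Up to sign it takes the Pl\"ucker section defined by $\xi\in\lw^{j-i}E$ to $[a_i\wedge\xi]$, which is a $B_H$-eigenvector of weight $(1^i)$. The Pl\"ucker sections generate $(\det E_t)^{-1}$, so $\cN^{\varpi_{j,i}}\cong(\det E_t)^{-1}$, equivariantly for $K$.

For spin groups this shows that $\cN^{p_r}$ and $\cL_r$ have the same square. They are isomorphic because the Picard group is torsion free. Their $K$-linearizations differ by a character with trivial square, and hence agree, as $K$ is connected. So $\cN^{p_t}\cong\cL_t$ for all $t$. Taking tensor products identifies $\cN^p$ with $\cL^p$, compatibly with multiplication.

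Restriction to the dense open set $X_\sigma$ is now an injective homomorphism of graded $K$-algebras
$$\B_\sigma\longrightarrow\bigoplus_{p\in\Lambda(\sigma)}H^0(Z_\sigma,\cL^p).$$
To see that it is onto, take $f\in H^0(Z_\sigma,\cL^p)$ and view it as a rational section of $\cM_\lambda$. We must show that $f$ has no pole along any prime divisor $\Delta\subset X$.

Since $X$ is smooth and $Z_\sigma$ is projective, $\phi$ extends over the generic point of $\Delta$. Let $z$ be the image of that point. The degree $2p$ is a sum of terms $\varpi_{j_t,i_t}$, so $\cL^{2p}$ is generated by products of sections $[a_i\wedge\xi]$. Choose such a product $g$ that does not vanish at $z$. The rational function $f^2/g$ on $Z_\sigma$ is regular at $z$, so its pullback has no pole along $\Delta$. But $g$ is regular on all of $X$. Hence $f^2$, and therefore $f$, has no pole along $\Delta$. This proves the isomorphism in Theorem \ref{thmB}.

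\subsection{Vanishing and irreducibility}
Let a reductive group act on an affine variety with rational singularities. Then the ring of invariants has rational singularities \cite{Bo}, and so does the ring of invariants of a maximal unipotent subgroup \cite{Po}. Applying the second fact twice, starting from $\cO(G)$, shows that $\cR_G^{U_H}$ has rational singularities. Adjoin variables $u_1,\dots,u_r$, with $u_t$ of degree $-p_t$. The part of degree zero of the resulting ring is $\B_\sigma$. It is the ring of invariants of the torus $T_G\times T_H$, so $\Spec\B_\sigma$ has rational singularities.

Let $\widetilde Z$ be the total space of $\bigoplus_t\cL_t^{-1}$. It is smooth, and
$$H^u(\widetilde Z,\cO)=\bigoplus_{p\in\Lambda(\sigma)}H^u(Z_\sigma,\cL^p).$$
As the $\cL_t$ are globally generated, $\widetilde Z$ is closed in $Z_\sigma\times\bigoplus_t(W^{p_t})^*$. So the dominant map $\widetilde Z\to\Spec\B_\sigma$ is proper. It is injective on the open set where all $r$ components are nonzero, because the sections of the $\cL_t$ together determine $E_1,\dots,E_r$ and $S$. Thus it is a resolution of singularities. Hence $H^u(\widetilde Z,\cO)=0$ for $u>0$, which is (1).

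The algebra $U(\mathfrak g)^H$ acts on $\cM_\lambda$ by differential operators that commute with $B_H$. It therefore acts on the sheaf $\cN^p=\cL^p$. This action is by differential operators, since sufficiently many commutators with functions pulled back from $Z_\sigma$ give zero. The map $U(\mathfrak g)\to\End(W^\lambda)$ is onto and $H$ is reductive, so $U(\mathfrak g)^H$ maps onto $\End_H(W^\lambda)$. Hence it acts irreducibly on $W^p$. This proves (2), and completes the proof of Theorem \ref{thmB}.

\section{Proof of Proposition \ref{propC}}

It suffices to prove that $\B_\sigma$ is generated by the spaces $W^{p_t}$. For symplectic groups this follows from Theorem \ref{thmA}, since $W^p$ is spanned by the products $\psi^*\delta_T$. For spin groups we use a triangularity argument modeled on \cite[\S5]{Ya}.

Choose a chain $H=G_M\subset G_{M+1}\subset\dots\subset G_N=G$ with $G_a=Spin_a$. A \emph{pattern} of shape $\lambda/\mu$ is a sequence $P=(\lambda^N,\dots,\lambda^M)$ of dominant weights of these groups, running from $\lambda$ to $\mu$, in which consecutive weights satisfy the branching rule. Negative last entries are allowed in the intermediate weights. Composing the embeddings $W^{\lambda^{a-1}}_{G_{a-1}}\to W^{\lambda^a}_{G_a}$ and applying the result to a highest weight vector gives a vector $v_P$, well defined up to a scalar. These vectors form a basis of $W^{\lambda/\mu}$.

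For two patterns of the same shape, write $P_1<P_2$ if, at the largest $a$ where they differ, the weight of $P_1$ is lower than that of $P_2$ in the dominance order. We claim that
\begin{equation}\label{tri}
v_{P'}v_{P''}\in\C^\times v_{P'+P''}+\sum_{P<P'+P''}\C v_P .
\end{equation}
Consider one step of the chain, with embeddings $f':W^{\nu'}\to W^{\kappa'}$ and $f'':W^{\nu''}\to W^{\kappa''}$ of irreducible $G_{a-1}$-modules in irreducible $G_a$-modules. The map $v'\otimes v''\mapsto f'(v')f''(v'')$ is $G_{a-1}$-equivariant. It is nonzero on the product of the highest weight vectors, because $\cR_{G_a}$ is a domain. The tensor product $W^{\nu'}\otimes W^{\nu''}$ contains $W^{\nu'+\nu''}$ once, and its other constituents have lower highest weight. So $f'(v')f''(v'')$ is a fixed nonzero multiple of the image of $v'v''$ under $W^{\nu'+\nu''}\to W^{\kappa'+\kappa''}$, plus terms in lower isotypic components. The isotypic projections commute with $H$, and iterating down the chain gives \eqref{tri}.

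Now let $0\ne p\in\Lambda(\sigma)$. Put $\eta=1$ if its entries are integers, and $\eta=\frac12$ otherwise. The functions
$$x\mapsto\eta\sgn(x),\qquad x\mapsto x-\eta\sgn(x)$$
are odd and nondecreasing on $\eta+\Z$, so they preserve the inequalities $x\ge y$ and $x\ge|y|$. Applying them to the entries of a pattern $P$ of shape $p$ gives patterns $P'$ and $P''$ with $P=P'+P''$. Their shapes $p'$ and $p''$ depend only on $p$, and lie in $\Lambda(\sigma)$. By \eqref{tri} and induction on the order of patterns, $W^p=W^{p'}W^{p''}$.

The shape $p'$ is either one of the $p_t$ or $2p_r$. By Theorem \ref{thmB}, the spaces $W^{p_r}$ and $W^{2p_r}$ consist of the sections on $Y$ of the spinor bundle and of its square. The second space is an irreducible $Spin(E')$-module, so $W^{2p_r}=W^{p_r}W^{p_r}$. Induction on the sum of the entries of $p$ completes the proof.

\section{Proof of Theorem \ref{thmE}}

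\subsection{Automorphisms of the zigzag variety}
Let $\kappa_t:Z_\sigma\to\PP((W^{p_t})^*)$ be the map to the space of lines defined by $\cL_t$. The point $\kappa_t(z)$ determines $E_t$, and $\kappa_r(z)$ determines $S$. Conversely $\kappa_t(z)$ depends only on the \emph{$t$-tail} $(E_t,\dots,E_r;S)$ of $z$, since $\cL_t$ is trivial on the connected projective variety of points with a given $t$-tail. So two points have the same $t$-tail exactly when they have the same images under all $\kappa_u$ with $u\ge t$.

Let $\gamma$ be a graded algebra automorphism of $\B_\sigma$. It preserves the kernel of $\Sym(\bigoplus_tW^{p_t})\to\B_\sigma$, which is the ideal of the image of the injective map $(\kappa_1,\dots,\kappa_r)$. So the transposes of the maps $\gamma|_{W^{p_t}}$ induce a bijection $\bar\gamma$ of $Z_\sigma$. By the previous paragraph $\bar\gamma$ permutes the sets of points with a given $t$-tail.

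\begin{lemma}\label{rigid}
Let $I$ be a block with first index $t$. Suppose that $\xi\mapsto[a_{i_t}\wedge\xi]$ is a bijection $\lw^{h_t}E\to W^{p_t}$. Then there is $g\in GL(E)$ such that
$$E_u(\bar\gamma z)=gE_u(z)\qquad\text{for all }u\in I,\ z\in Z_\sigma .$$
If $I$ is the last block and $d\ge3$, then $g$ preserves the form on $E$ up to a scalar.
\end{lemma}

\begin{proof}
The height $h_t$ is $1$ or $d-1$. So every projective automorphism of $\PP(\lw^{h_t}E)$ is induced by some $g\in GL(E)$, and this gives the formula for $u=t$.

Suppose the formula holds for $u$, and that $u+1\in I$. Let $z'$ run over the points with the same $(u+1)$-tail as $z$. Then $E_u(z')$ runs either over all hyperplanes of $E_{u+1}(z)$, or over all subspaces that contain $E_{u+1}(z)$ as a hyperplane. Since $0<h_u<d$, the space $E_{u+1}(z)$ is their sum in the first case and their intersection in the second. Hence the formula holds for $u+1$.

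Now let $I$ be the last block and $d\ge3$. Then $g$ preserves the closed set $\{\pi(S):S\in Y\}$ in the Grassmannian of $k$-planes in $E$. This is a proper subset. Indeed, if $M$ is even it consists of isotropic subspaces, and not every $k$-plane is isotropic. If $M$ is odd, the form has rank at most one on $\pi(S)$, while $k\ge2$.

The stabilizer of this set in $PGL(E)$ is thus a proper closed subgroup containing the image of $K$. The $\mathfrak k$-module $\mathfrak{sl}(E)/\mathfrak k$ is the traceless part of $\lw^2E$ or of $\Sym^2E$, which is irreducible. So the stabilizer has Lie algebra $\mathfrak k$, and $g$ normalizes $\mathfrak k$. As $E$ is an irreducible $\mathfrak k$-module, its invariant form is unique up to a scalar, and the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{propD}}
Part (1) follows from Theorem \ref{thmB} and the K\"unneth formula, since $\cL_t$ is trivial when $t$ lies in no block.

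Let $G$ be symplectic, and let $t$ be the first index of a block. By Theorem \ref{thmA} the irreducible $K$-module $\lw^{h_t}E$ maps onto $W^{p_t}\neq0$. So Lemma \ref{rigid} applies to every block. The element $g$ of the last block preserves the form up to a scalar; for $d=2$ this is automatic. Hence $\bar\gamma$ is induced by an element of $L_\sigma$, and after composing with its inverse we may assume that $\bar\gamma$ is the identity.

Every line in $\kappa_t(Z_\sigma)$ is then an eigenline of the transpose of $\gamma$, for every $t$. This variety is irreducible and spans $(W^{p_t})^*$, so $\gamma$ is a scalar on $W^{p_t}$. By Proposition \ref{propC} it is a rescaling. This proves (2).

\subsection{Proof of Theorem \ref{thmE}}\label{ssE}
\textbf{The case $d\ge3$.} Let $\sigma$ begin with the step $(1,0)$, continue with $m$ copies of the pair of steps $(1,0),(0,1)$, and end with $k-1$ steps $(1,0)$. Its heights after $h_0$ lie between $1$ and $\max(2,k)<d$, so it has a single block. We exhibit a component of $\B_\sigma$ which is reducible under all graded automorphisms of $\B_\sigma$, and hence under $\Gamma$.

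If $G$ is symplectic, then $L_\sigma=K$, and $W^{p_2}=\lw^2E$ by Theorem \ref{thmA}(2). By Proposition \ref{propD}(2), every graded automorphism preserves the line $\C\omega$. This is a proper subspace, as $d\ge4$.

If $G$ is a spin group, then $W^{p_1}=\V^H=E$, so Lemma \ref{rigid} applies. It shows that every graded automorphism acts on $W^{p_1}$ by a map preserving the form up to a scalar. Therefore it preserves the line of $K$-invariants in $\Sym^2E$. The product $\Sym^2E\to W^{2p_1}$ is injective, because $W^{(2,0,\dots,0)}$ is the quotient of $\Sym^2\V$ by the $G$-invariant line, which does not lie in $\Sym^2E$. So $W^{2p_1}$ contains an invariant line as a proper subspace.

\medskip
\textbf{The case $d=2$.} Here $r=2n-1$, and every order type passes through $(s,s-1)$ at time $2s-1$. So $p_{2s-1}$ does not depend on $\sigma$, and $Z_\sigma=\PP(E)^{n-1}\times Y$. The variety $Y$ is $\PP(E)$ for $Sp_{2n}$, a conic for $Spin_{2n+1}$, and a point for $Spin_{2n}$. Thus $Z_\sigma\cong(\PP^1)^{n'}$. For $s\le n'$ the bundle $\cL_{2s-1}$ is $\cO(1)$ on the $s$th factor, and the remaining $\cL_t$ are trivial.

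By Theorem \ref{thmB}, $\B_\sigma$ is therefore the symmetric algebra on $\bigoplus_tW^{p_t}$. In other words, multiplication gives isomorphisms
\begin{equation}\label{sym}
\bigotimes_t\Sym^{c_t}(W^{p_t})\longrightarrow W^p .
\end{equation}
The spaces $W^{p_{2s-1}}$ with $s\le n'$ have dimension two, and the other $W^{p_t}$ are lines.

Let $\Pi$ be the set of all generators $p_t$ of all the semigroups $\Lambda(\sigma)$. By Section \ref{ssO}, the isomorphism \eqref{sym} does not depend on the choice of an order type of $p$. So any family of linear automorphisms of the spaces $W^q$, $q\in\Pi$, extends uniquely to each $\B_\sigma$, and the extensions agree on common components. Hence
$$\Gamma=\prod_{q\in\Pi}GL(W^q),\qquad L=\prod_{s=1}^{n'}SL(W^{p_{2s-1}}).$$
The scalar matrices act by rescalings, and \eqref{sym} exhibits $W^p$ as the stated irreducible $L$-module. This completes the proof of Theorem \ref{thmE}.

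\section{Proof of Corollary \ref{corF}}

The group $K=Spin_2$ is a one-dimensional torus. It acts nontrivially on $\PP(E)$, and also on the conic $Y$ when $N$ is odd. So it has two distinct weights on each plane $W^{p_{2s-1}}$, $s\le n'$. Its centralizer in $SL(W^{p_{2s-1}})$ is the maximal torus that fixes the two weight lines.

By Section \ref{ssE}, the centralizer of $K$ in $L$ is the product of these tori. By \eqref{sym}, its weight spaces in $W^p$ are the lines spanned by the monomials in the $K$-weight vectors of the spaces $W^{p_t}$. These lines are $K$-stable, and their definition involves only the graded $K$-algebra $\B$. This proves the corollary.

\end{document}
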